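\documentclass[a4paper,10pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}[1]{\mathbf{C}^{#1}}
\newcommand{\LL}[1]{\mathbf{L}^{#1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rl}{\rho^{\leftarrow}}
\newcommand{\rr}{\rho^{\rightarrow}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tv}{TV}
\DeclareMathOperator{\dive}{div}

\title{Existence and Non Uniqueness for Hughes' Model\\ of Crowd Evacuation}
\author{Claude}
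\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  \noindent Hughes' model describes a crowd that leaves a bounded
  domain through the exits that are cheapest at the current
  density. It is a non local conservation law whose well posedness
  has remained open even in one space dimension. We show that it is
  ill posed: with the cost proposed by Hughes, every initial datum in
  a non empty open subset of $\CC1$ has uncountably many entropy
  solutions. We also prove that entropy solutions on an interval exist
  for large data and all convex costs. They are unique and stable if
  the cost is affine, or if it is evaluated on an average of the
  density.

  \medskip

  \noindent\textit{2020~Mathematics Subject Classification:} 35L65,
  35A02, 90B20
\end{abstract}

\section{Introduction}
\label{sec:Intro}

Macroscopic models of crowds are often non local, since pedestrians
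react to the density at points other than their own,
see~\cite{CGL}. In bounded domains, Colombo and Rossi~\cite{CR} proved
well posedness when the velocity depends on the density through a
smoothing operator. In their evacuation example the preferred route to
the door is fixed in advance by the geometry of the room. A crowd,
however, also chooses its route and its exit according to the
congestion. The standard description of this choice is Hughes'
model~\cite{Hughes}
\begin{equation}
  \label{eq:H}
  \partial_t \rho - \dive \left( f(\rho) \,
    \frac{\nabla \varphi}{\|\nabla \varphi\|} \right) = 0 \,,
  \qquad
  \|\nabla \varphi\| = c(\rho) \,,
  \qquad
  \varphi = 0 \mbox{ at the exits.}
\end{equation}
Here $\rho \in [0,1]$ is the density, $f(\rho) = \rho \, v(\rho)$ is
the flow, and $\varphi(t,x)$ is the least cost of a path from $x$ to
an exit at time $t$. Hughes' cost is the travel time, $c = 1/v$. The
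non local dependence of the direction of motion on $\rho$ is not
smoothing, so~\eqref{eq:H} lies outside the theory in~\cite{CR}.

On $\Omega = \left]-1,1\right[$, with an exit at each end, the crowd
splits at the \emph{turning point} $\xi(t)$ from which the two exits
cost the same, and~\eqref{eq:H} becomes
\begin{equation}
  \label{eq:1}
  \left\{
    \begin{array}{l}
      \partial_t \rho + \partial_x \bigl[ \sgn (x - \xi(t)) \, f(\rho) \bigr] = 0 \,,
      \\[4pt]
      \displaystyle
      \int_{-1}^{\xi(t)} c\bigl(\rho(t,x)\bigr) \dd x
      = \int_{\xi(t)}^{1} c\bigl(\rho(t,x)\bigr) \dd x \,,
      \\[10pt]
      \rho(0,x) = \rho_o(x) \,.
    \end{array}
  \right.
\end{equation}
A version with a regularised eikonal equation is well posed,
see~\cite{DMPW}. For~\eqref{eq:1} itself, entropy solutions and
Riemann problems are studied in~\cite{AD, EGR}. Existence is proved
in~\cite{AGR, DFRR} for special classes of data, for which nobody
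turns around, and in~\cite{AG, ARS, Storbugt} for affine costs. For
affine costs, \cite{ARS} also proves stability among solutions whose
density vanishes along the turning curve. We refer to~\cite{Survey}
for a review. To our knowledge, existence for large data with Hughes'
cost was open, and uniqueness was open for every non constant cost.

Below we prove that solutions exist for every convex cost, that they
are unique for affine costs, and that \emph{uniqueness fails} for
every unbounded convex cost, Hughes' included. The failure occurs for
an open set of smooth data and among solutions of bounded variation
with Lipschitz turning curves. It carries over to corridors in any
space dimension. Uniqueness is restored if the cost is evaluated on
the average introduced in~\cite{CR}.

The cause of non uniqueness is a delayed overreaction. Pedestrians who
turn around later run into a dense queue. Their density on arrival
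fixes the rate at which the cost of that side changes, and this rate
fixes the density of those who are turning now. If the turning point
and the end of the queue start from the same place at time $0$, the
density leaving the turning point at time $t$ is a function of the one
that left it at about time $\gamma t$, with $\gamma < 1$. For a dense
queue this function is strongly expanding, so that perturbations can
grow out of nothing.

Obtaining non uniqueness from the instability of a self similar
solution is an idea known from fluid dynamics, see~\cite{JS}. The
formula for the speed of the turning point is that of~\cite{AD,
  EGR}. Our uniqueness proofs rely on the cumulative count of
pedestrians, a classical tool~\cite{Lax, Newell} recently applied to
other non local conservation laws in~\cite{KP}.

\medskip

Section~\ref{sec:MR} states the main result. Section~\ref{sec:EX}
discusses Hughes' own choice of $f$ and $c$, and the averaged
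cost. Sections~\ref{sec:TD} and~\ref{sec:Crowd} contain the proofs.

\section{Main Result}
\label{sec:MR}

The time interval $I$ is $\R_+ = \left[0,+\infty\right[$ or
$[0,T]$. Our assumptions are:
\begin{description}
\item[(f)] $f \in \CC3([0,1];\R)$, $f(0) = f(1) = 0$ and $f'' < 0$ on
  $[0,1]$.
\item[(c)] $c \in \CC2(\left[0,1\right[;\R)$, $c(0) = 1$, $c' \geq 0$
  and $c'' \geq 0$.
\end{description}
We write $v(\rho) = f(\rho)/\rho$ and $\Lambda = \max |f'|$, and call
$\bar\rho$ the point of maximum of $f$. Fix
$R \in \left]0,1\right[$. If $c$ is $\CC2$ up to $\rho = 1$, the
choice $R=1$ is also allowed. Let $\DD$ be the set of measurable
functions $\rho \colon \R \to [0,R]$ with compact support. For
$\rho \in \DD$ and $x \in [-1,1]$, the imbalance between the two exits
is
\begin{displaymath}
  \II(x,\rho) = \int_{-1}^x c(\rho(y)) \dd y - \int_x^1 c(\rho(y)) \dd y \,.
\end{displaymath}
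Since $\partial_x \II \geq 2$, the map $\II(\cdot,\rho)$ has a unique
zero $\Xi(\rho) \in \Omega$, and
\begin{equation}
  \label{eq:Xi}
  |\Xi(\rho) - x| \leq \tfrac12 \, |\II(x,\rho)| \,.
\end{equation}
In particular $\Xi$ is Lipschitz continuous with respect to the $\LL1$
norm.

As in~\cite{AG, ARS}, we model open exits by solving the equation on
the whole line. A datum given on $\Omega$ is extended by $0$, which
amounts to the boundary datum $0$ in the sense of~\cite{BLN}. The
entropy condition is that of~\cite{EGR}. We set
$\Phi(\rho,k) = \sgn(\rho-k) \, (f(\rho) - f(k))$.

\begin{definition}
  \label{def:sol}
  A map $\rho \in \CC0(I;\LL1(\R))$ with values in $\DD$ is a
  \emph{solution} to~\eqref{eq:1} if $\rho(0) = \rho_o$ and, with
  $\xi(t) = \Xi(\rho(t))$,
  \begin{equation}
    \label{eq:ent}
    \partial_t |\rho - k|
    + \partial_x \bigl[ \sgn(x - \xi(t)) \, \Phi(\rho,k) \bigr]
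    \leq 2 \, f(k) \, \delta_{x = \xi(t)}
    \qquad \mbox{for all } k \in [0,1]
  \end{equation}
  in the sense of distributions.
\end{definition}

The choices $k=0$ and $k=1$ give the first equation
in~\eqref{eq:1}. To a density $\rho$ we associate its \emph{cumulative
  count} $U(t,x) = \int_{-\infty}^x \rho(t,y) \dd y$.

\begin{theorem}
  \label{thm:main}
  Let \emph{\textbf{(f)}} and \emph{\textbf{(c)}} hold. Then:
  \begin{enumerate}[\bfseries(1)]
  \item\label{it:ex} For every $\rho_o \in \DD$,
    problem~\eqref{eq:1} has a solution on $\R_+$ such that
    \begin{displaymath}
      \|\rho(t)\|_{\LL\infty} \leq \|\rho_o\|_{\LL\infty} \,,
      \qquad
      \tv(\xi;[0,t]) \leq C \, (1+t) \,,
    \end{displaymath}
    where $C$ depends only on $f$, $c$ and $R$.

  \item\label{it:un} If $c$ is affine, the solution is unique and its
    turning curve is Lipschitz continuous. The counts of any two
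    solutions satisfy
    \begin{displaymath}
      \|U_1(t) - U_2(t)\|_{\LL\infty}
      \leq \|U_1(0) - U_2(0)\|_{\LL\infty}
      \leq \|\rho_1(0) - \rho_2(0)\|_{\LL1} \,.
    \end{displaymath}

  \item\label{it:non} Assume that $c(\rho) \to +\infty$ as
    $\rho \to 1$, and let $R$ be close enough to $1$. There is a non
    empty open set
    $\mathcal{V} \subset \CC1([-1,1];\left]0,R\right[)$ with the
    following property. For each $\rho_o \in \mathcal{V}$ there are
    $T>0$ and uncountably many solutions to~\eqref{eq:1} on $\R_+$
    which are pairwise distinct on $[0,T]$. On $[0,T]$, each of them
    has bounded total variation and a Lipschitz continuous turning
    curve.
  \end{enumerate}
\end{theorem}

\noindent In the literature the turning curve is usually required to
be Lipschitz continuous. Items~(\ref{it:un}) and~(\ref{it:non}) hold
with or without this requirement, the latter on $[0,T]$. In
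item~(\ref{it:ex}) the curve is only continuous and of bounded
variation, and Remark~\ref{rem:lip} shows that it need not be
Lipschitz continuous. We do not decide whether it is so for all data
of bounded variation, nor whether uniqueness holds for costs that are
close to affine.

\section{The Case of Crowd Dynamics}
\label{sec:EX}

\subsection{Choosing an Exit in a Corridor}

The usual choice in~\eqref{eq:H} is
\begin{equation}
  \label{eq:classic}
  f(\rho) = \rho \, (1-\rho) \,,
  \qquad
  c(\rho) = \frac{1}{1-\rho} \,.
\end{equation}
It satisfies \textbf{(f)} and \textbf{(c)}, so items~(\ref{it:ex})
and~(\ref{it:non}) of Theorem~\ref{thm:main} apply. If the datum is
allowed to jump, three constant states suffice.

\begin{proposition}
  \label{prop:three}
  Let $f$ and $c$ be as in~\eqref{eq:classic}. There are
  $\ell' \in \left]0.99, 1\right[$ and $x_1 \in \left]0,1\right[$ such
  that, for $R \geq \ell'$, problem~\eqref{eq:1} with the datum
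  \begin{displaymath}
    \rho_o = 0.99 \, \chi_{]-1,0[} + 0.5 \, \chi_{]0,x_1[} + \ell' \, \chi_{]x_1,1[}
  \end{displaymath}
  has uncountably many solutions, whose turning curves are of class
  $\CC{1,1}$ near $t=0$.
\end{proposition}

\noindent The proof, in Section~\ref{sec:Crowd}, gives
$\ell' \approx 0.994$ and $x_1 \approx 0.43$.

Consider now a corridor $\Omega \times \Omega' \subset \R^N$, with
exits at its two ends and walls along
$\Omega \times \partial\Omega'$. A solution to~\eqref{eq:1} defines a
density in the corridor that depends only on $t$ and on the first
coordinate $x$. No path is cheaper than its projection on the axis, so
the least cost to reach an exit is
\begin{displaymath}
  \varphi = \min \left\{ \int_{-1}^{x} c(\rho) \dd y \,,\ \int_{x}^1 c(\rho) \dd y \right\} .
\end{displaymath}
The direction $-\nabla\varphi / \|\nabla\varphi\|$ is
$\sgn(x - \xi(t)) \, e_1$, which is tangent to the walls, and
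$(\rho,\varphi)$ solves~\eqref{eq:H}. Hence uniqueness fails
for~\eqref{eq:H} in every dimension, for any notion of solution that
admits these planar entropy solutions. Existence for non planar data
is not addressed here.

\subsection{Choosing an Exit from Averaged Densities}

Pedestrians may judge a route from a local average of the density,
rather than from its pointwise values. We use the average adapted to a
bounded domain that was introduced in~\cite{CR}:
\begin{displaymath}
  (\rho *_\Omega \eta)(x)
  = \frac{\int_\Omega \rho(y) \, \eta(x-y) \dd y}{\int_\Omega \eta(x-y) \dd y} \,,
  \qquad x \in \overline\Omega \,.
\end{displaymath}
On the kernel we assume:
\begin{description}
\item[($\boldsymbol\eta$)] $\eta \in \CC1_c(\R;\R_+)$ and
  $\eta(0) > 0$.
\end{description}
Let $\Xi_\eta(\rho)$ be the zero of
$\II(\cdot, \rho *_\Omega \eta)$. By the \emph{averaged problem} we
mean Definition~\ref{def:sol} with $\Xi_\eta$ in place of $\Xi$.

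\begin{proposition}
  \label{prop:avg}
  Let \emph{\textbf{(f)}}, \emph{\textbf{(c)}} and
  $\boldsymbol{(\eta)}$ hold. For every $\rho_o \in \DD$ the averaged
  problem has a unique solution on $\R_+$, and its turning curve is
  Lipschitz continuous. Any two solutions satisfy
  \begin{displaymath}
    \|U_1(t) - U_2(t)\|_{\LL\infty} \leq C \, e^{Ct} \, \|U_1(0) - U_2(0)\|_{\LL\infty} \,,
  \end{displaymath}
  where $C$ depends only on $f$, $c$, $R$ and $\eta$.
\end{proposition}

\noindent Thus an arbitrarily short averaging length removes the non
uniqueness in Theorem~\ref{thm:main}.

\section{Proofs Related to Section~\ref{sec:MR}}
\label{sec:TD}

To the left and to the right of the turning curve, \eqref{eq:ent} says
that $\rho$ is an entropy solution to, respectively,
\begin{align}
  \label{eq:L}
  \partial_t \rho - \partial_x f(\rho) & = 0 \,,
  \\
  \label{eq:R}
  \partial_t \rho + \partial_x f(\rho) & = 0 \,.
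\end{align}
The reflection $x \to -x$ exchanges these equations. Admissible shocks
jump downwards for~\eqref{eq:L} and upwards for~\eqref{eq:R}.

We recall some classical facts, see~\cite{Kruzhkov, Lax}
and~\cite[Chapters~6 and~11]{Dafermos}. For data with values in
$[0,1]$, each of these equations has a unique entropy solution, which
is continuous in time with values in $\LL1_{\rm loc}$. Solutions
preserve the order of the data, their $\LL1$ distance and their total
variation do not increase, and the propagation speed is at most
$\Lambda$. By Oleinik's estimate, the total variation at a time $h>0$
on a bounded interval is bounded in terms of $f$, $h$ and the length
of the interval only.

Extend $f$ to a uniformly concave function on $\R$ and set
$f^*(p) = \max_{k \in \R} (p\,k + f(k))$. If $\partial_x U = \rho$ and
$\partial_t U = f(\rho)$, where $\rho$ is an entropy solution
to~\eqref{eq:L}, then the Lax--Hopf formula reads
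\begin{equation}
  \label{eq:LHL}
  U(t,x) = \min_{|p| \leq \Lambda} \bigl\{ U(t-h, x-hp) + h \, f^*(p) \bigr\} \,.
\end{equation}
The minimising points $x-hp$ are the feet of the backward
characteristics from $(t,x)$. For~\eqref{eq:R}, with
$\partial_t U = -f(\rho)$,
\begin{equation}
  \label{eq:LHR}
  U(t,x) = \max_{|p| \leq \Lambda} \bigl\{ U(t-h, x+hp) - h \, f^*(p) \bigr\} \,.
\end{equation}
These formulas are local. It suffices that $U$ is Lipschitz continuous
on the closed triangle with vertex $(t,x)$ and base
$\{t-h\} \times [x-\Lambda h, x+\Lambda h]$, and that the equations
hold in its interior. Indeed, Kruzhkov's local uniqueness theorem
applies from a.e.~later starting time, and $U$ is continuous.

Given a continuous curve $\xi \colon I \to \R$, we call
\emph{$\xi$--solution} a map $\rho \in \CC0(I;\LL1(\R))$ with values
in $\DD$ that satisfies~\eqref{eq:ent}. Its count is Lipschitz
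continuous, with $\partial_t U = -\sgn(x-\xi) \, f(\rho)$.

\begin{lemma}
  \label{lem:comp}
  For $i=1,2$, let $\rho_i$ be a $\xi_i$--solution. Set
  $W = U_1 - U_2$ and $\mu(t) = \max_x W(t,x)$.
  \begin{enumerate}[(i)]
  \item Assume that for every $t>0$ the maximum is attained at some
    $x$ with $x < \xi_2(t)$ or $x > \xi_1(t)$. Then $\mu$ is non
    increasing.
  \item In any case,
    $\|W(t)\|_{\LL\infty} \leq \|W(0)\|_{\LL\infty} + \max_{[0,t]}
    |\xi_1 - \xi_2|$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The maximum exists because $W(t)$ is constant for large positive and
  for large negative $x$. Both counts satisfy
  $|\partial_t U_i| \leq f(\partial_x U_i)$ a.e. Integrating along
  a.e.~straight line and using continuity, we get for all $p$, $x$ and
  $0 < h \leq t$
  \begin{equation}
    \label{eq:two}
    U_i(t-h,x+hp) - h f^*(p) \leq U_i(t,x) \leq U_i(t-h,x-hp) + h f^*(p) \,.
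  \end{equation}
  Let $x$ be the point in~(i) and let $h$ be small. If $x < \xi_2(t)$,
  by~\eqref{eq:LHL} the second inequality is an equality for $U_2$ and
  some $p$. Hence $W(t,x) \leq W(t-h,x-hp)$. If $x > \xi_1(t)$,
  by~\eqref{eq:LHR} the first inequality is an equality for $U_1$ and
  some $p$. Hence $W(t,x) \leq W(t-h,x+hp)$. In both cases
  $\mu(t) \leq \mu(t-h)$ for all small $h$. Since $\mu$ is continuous,
  (i) follows.

  For~(ii), let $\delta > \max_{[0,t]} |\xi_1 - \xi_2|$. The translate
  $\rho_2(\cdot, \cdot - \delta)$ is a $(\xi_2+\delta)$--solution and
  $\xi_1 < \xi_2 + \delta$, so~(i) applies to $\rho_1$ and this
  translate. As $0 \leq \partial_x U_2 \leq 1$,
  \begin{displaymath}
    W(t,x) \leq U_1(t,x) - U_2(t,x-\delta)
    \leq \max_y \bigl( U_1(0,y) - U_2(0,y-\delta) \bigr)
    \leq \mu(0) + \delta \,.
  \end{displaymath}
  Exchanging the indices completes the proof.
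\end{proof}

Next we compute how the imbalance evolves. Let $q$ be a primitive of
$c' f'$. For $0 \leq m < \ell < 1$ and $0 \leq r < b < 1$, define
\begin{align*}
  \sigma(\ell,m) & = \frac{f(m) - f(\ell)}{\ell - m} \,,
  & D(\ell,m) & = \sigma(\ell,m) \bigl( c(\ell) - c(m) \bigr) + q(\ell) - q(m) \,,
  \\
  s(r,b) & = \frac{f(r) + f(b)}{b - r} \,,
  & H(r,b) & = s(r,b) \bigl( c(r) + c(b) \bigr) + q(r) - q(b) \,.
\end{align*}
Here $\sigma(\ell,m)$ is the speed of a shock of~\eqref{eq:L} from
$\ell$ to $m$, and $s(r,b)$ is the speed of a turning curve with $r$
on its left and $b$ on its right. By \textbf{(f)},
\begin{equation}
  \label{eq:speeds}
  -f'(r) < \sigma(\ell,r) < s(r,b)
  \qquad \mbox{for } 0 \leq r < b < \ell < 1 \,.
\end{equation}
The first inequality is strict concavity, and the second follows from
$\sigma(\ell,r) \leq f(r)/(b-r)$. Differentiation gives
\begin{align}
  \label{eq:dD}
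  \partial_2 D(\ell,m)
  & = \bigl( \sigma(\ell,m) + f'(m) \bigr)
    \left( \frac{c(\ell) - c(m)}{\ell - m} - c'(m) \right) \geq 0 \,,
  \\
  \label{eq:dH}
  \partial_1 H(r,b)
  & = \bigl( s(r,b) + f'(r) \bigr)
    \left( \frac{c(r) + c(b)}{b - r} + c'(r) \right) > 0 \,.
\end{align}
In particular
$D(\ell,m) = -\int_m^\ell \partial_2 D(\ell,k) \dd k \leq 0$.

\begin{lemma}
  \label{lem:pw}
  Let $\xi$ be a Lipschitz curve in $\Omega$. Let
  $\rho \in \CC0(I;\LL1(\R))$ have values in $\DD$, with $R<1$, and
  bounded total variation. Assume that $\rho$ is an entropy solution
  to~\eqref{eq:L} for $x < \xi(t)$ and to~\eqref{eq:R} for
  $x > \xi(t)$, and that its traces $\rho^\pm = \rho(t,\xi(t)\pm)$
  satisfy
  \begin{equation}
    \label{eq:RH}
    \dot\xi \, (\rho^+ - \rho^-) = f(\rho^+) + f(\rho^-) \,.
  \end{equation}
  Then $\rho$ is a $\xi$--solution. Suppose that, on an open time
  interval, $\rho$ is also locally Lipschitz continuous away from
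  $\xi$ and from finitely many disjoint shock curves in $\Omega$. On
  that interval,
  \begin{equation}
    \label{eq:dI}
    \frac{\mathrm{d}}{\mathrm{d}t} \, \II\bigl(\xi(t),\rho(t)\bigr)
    = \mathcal{T} + \sum_{\rm left} D - \sum_{\rm right} D
    + q(\rho(t,1)) - q(\rho(t,-1)) \,.
  \end{equation}
  The sums run over the shocks on each side of $\xi$, and $D$ is
  evaluated at the larger and the smaller trace, in this
  order. Moreover, $\mathcal{T} = H(\rho^-,\rho^+)$ if
  $\rho^- < \rho^+$, $\mathcal{T} = -H(\rho^+,\rho^-)$ if
  $\rho^+ < \rho^-$, and $\mathcal{T} = 2 \, \dot\xi$ if
  $\rho^\pm = 0$.
\end{lemma}

\begin{proof}
  To prove~\eqref{eq:ent} we must check that
  \begin{displaymath}
    E(k) = -\dot\xi \bigl( |\rho^+ - k| - |\rho^- - k| \bigr)
    + \Phi(\rho^+,k) + \Phi(\rho^-,k) \leq 2 f(k) \,.
  \end{displaymath}
  By~\eqref{eq:RH}, $E(k) = -2f(k)$ if $k$ is below both traces, and
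  $E(k) = 2f(k)$ if it is above both. Between the traces $E$ is
  affine, so the inequality follows from the concavity of $f$.

  Where $\rho$ is Lipschitz continuous we have
  $\partial_t c(\rho) = \partial_x q(\rho)$ to the left of $\xi$, and
  $\partial_t c(\rho) = -\partial_x q(\rho)$ to the right. Integrating
  between consecutive curves gives~\eqref{eq:dI} with
  $\mathcal{T} = \dot\xi \, (c(\rho^-) + c(\rho^+)) + q(\rho^-) -
  q(\rho^+)$. Now use~\eqref{eq:RH}.
\end{proof}

\begin{remark}
  \label{rem:lip}
  {\rm Suppose that $c$ is not affine on $[0,a]$, with $a<R$, so that
    $D(a,0) < 0$. Let $\rho_o$ equal $a$ on infinitely many separated
    intervals of small total length in $[1/2,3/4]$, and $0$
    elsewhere. For small times, any turning curve stays near $x=0$.
    By Lemma~\ref{lem:comp}, $\rho$ is then the entropy solution
    to~\eqref{eq:R}. For every $n$, this solution contains at least
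    $n$ shocks from $0$ to $a$ on some initial time interval. There,
    the entropy inequality for $c$ gives
    $2 \, (\xi(t) - \xi(0)) \leq n \, D(a,0) \, t$. Hence no solution
    has a Lipschitz continuous turning curve.}
\end{remark}

The next lemma is the source of non uniqueness. For $0<r<b<\ell<1$,
set
\begin{equation}
  \label{eq:kappa}
  \gamma(\ell,r,b) = \frac{\sigma(\ell,r) + f'(r)}{s(r,b) + f'(r)} \in \left]0,1\right[ \,,
  \qquad
  \kappa(\ell,r,b) = \gamma(\ell,r,b) \, \frac{\partial_2 D(\ell,r)}{\partial_1 H(r,b)} \,.
\end{equation}

\begin{lemma}
  \label{lem:key}
  Let $\ell, b \colon [0,T_o] \times \R \to \left]0,1\right[$ and
  $\Psi \colon [0,T_o] \to \R$ be Lipschitz continuous. Set
  $\ell_o = \ell(0,0)$ and $b_o = b(0,0)$. Assume that, for some
  $r_o$,
  \begin{equation}
    \label{eq:hyp}
    0 < r_o < b_o < \ell_o \,,
    \qquad
    H(r_o,b_o) + D(\ell_o,r_o) = \Psi(0) \,,
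    \qquad
    \kappa(\ell_o,r_o,b_o) > 1 \,.
  \end{equation}
  Then there is $\vartheta \in \left]0,1\right[$ such that the
  following holds for all small $T>0$. Let $g \colon [0,T] \to \R$ be
  any $1$--Lipschitz function that vanishes on $[0,\vartheta T]$.
  There are curves $\zeta, \xi \in \CC{1,1}([0,T];\R)$, with
  $\zeta(0) = \xi(0) = 0$ and $\zeta(t) < \xi(t)$ for $t>0$, and a
  Lipschitz solution $m = r_o + \OO(T)$ to~\eqref{eq:L} in the region
  between them, such that, with $r(t) = m(t,\xi(t))$,
  \begin{gather}
    \label{eq:curves}
    \dot\zeta = \sigma\bigl( \ell(t,\zeta), m(t,\zeta) \bigr) \,,
    \qquad
    \dot\xi = s\bigl( r(t), b(t,\xi) \bigr) \,,
    \\
    \label{eq:bal}
    H\bigl( r(t), b(t,\xi) \bigr) + D\bigl( \ell(t,\zeta), m(t,\zeta) \bigr) = \Psi(t) \,,
    \\
    \label{eq:free}
    r(t) = r(\vartheta T) + g(t) \quad \mbox{for } t \in [\vartheta T, T] \,.
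  \end{gather}
\end{lemma}

\begin{proof}
  Let $\sigma_o$, $s_o$, $\gamma$ and $\kappa$ be the values at
  $(\ell_o,r_o,b_o)$, and set $\vartheta = (1+\gamma)/2$. For
  $M \geq 1$ to be chosen, let $\mathcal{R}$ be the set of
  $M$--Lipschitz functions $r$ on $[0,T]$ with $r(0) = r_o$. It is a
  convex and compact subset of $\CC0([0,T];\R)$. Below, $o(1)$ denotes
  quantities that vanish as $T \to 0$ with $M$ fixed, uniformly in
  $r \in \mathcal{R}$.

  Given $r \in \mathcal{R}$, let $\xi$ solve the second equation
  in~\eqref{eq:curves} with $\xi(0)=0$. The characteristic
  of~\eqref{eq:L} that leaves $\xi$ at time $\tau$ with the value
  $r(\tau)$ is
  \begin{displaymath}
    X(\tau,t) = \xi(\tau) - f'(r(\tau)) \, (t-\tau) \,,
    \qquad 0 \leq \tau \leq t \leq T \,.
  \end{displaymath}
  This function is Lipschitz continuous and
  \begin{equation}
    \label{eq:dX}
    \partial_\tau X = s_o + f'(r_o) + o(1) > 0 \,,
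    \qquad
    \partial_t X = -f'(r_o) + o(1) \,.
  \end{equation}
  Thus the characteristics fill the sector
  $-f'(r_o) \, t \leq x \leq \xi(t)$ without crossing, and
  $m(t,X(\tau,t)) = r(\tau)$ defines a Lipschitz solution
  to~\eqref{eq:L} there. Extend $m$ continuously, as a constant in $x$
  on each side of the sector. Let $\zeta$ solve the first equation
  in~\eqref{eq:curves} with $\zeta(0)=0$. Since
  $\dot\zeta = \sigma_o + o(1)$, by~\eqref{eq:speeds} this curve lies
  inside the sector. So $X(\tau(t),t) = \zeta(t)$ defines a function
  $\tau(t)$ with $\tau(0)=0$. By~\eqref{eq:dX}, all its difference
  quotients equal $\gamma + o(1)$. In particular $\tau$ is invertible
  and $\tau(T) < \vartheta T$.

  By~\eqref{eq:hyp}, $\partial_2 D(\ell_o,r_o) > 0$. Hence, near
  $(m,r,\ell,b,\psi) = (r_o,r_o,\ell_o,b_o,\Psi(0))$, the equation
  $H(r,b) + D(\ell,m) = \psi$ is equivalent to
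  $m = \Theta(r,\ell,b,\psi)$ for a $\CC1$ function $\Theta$. At that
  point $|\partial_r \Theta| = \gamma/\kappa$. Define $\tilde r$ on
  $[0,T]$ by
  \begin{align*}
    \tilde r(\tau(t))
    & = \Theta\bigl( r(t), \ell(t,\zeta(t)), b(t,\xi(t)), \Psi(t) \bigr)
    && \mbox{for } t \in [0,T] \,,
    \\
    \tilde r(t)
    & = \tilde r(\tau(T)) + g(t)
    && \mbox{for } t \in [\tau(T),T] \,.
  \end{align*}
  Then $\tilde r$ is continuous and $\tilde r(0) = r_o$. The right
  hand side of the first line has Lipschitz constant at most
  $M\gamma/\kappa + C_1 + o(1)$, with $C_1$ independent of $M$. So the
  Lipschitz constant of $\tilde r$ is at most
  $M/\kappa + C_1/\gamma + o(1)$ on $[0,\tau(T)]$, and at most $1$
  afterwards. Since $\kappa > 1$, we may choose
  \begin{displaymath}
    M = \frac{1 + C_1/\gamma}{1 - 1/\kappa} \,,
  \end{displaymath}
  and then $\tilde r \in \mathcal{R}$ for small $T$.

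  The functions $\xi$, $m$, $\zeta$, $\tau$ and $\tau^{-1}$ are
  uniformly Lipschitz continuous, and they are uniquely determined by
  relations that are stable under uniform convergence. Hence
  $r \to \tilde r$ is continuous, and by Schauder's theorem it has a
  fixed point. As $m(t,\zeta(t)) = r(\tau(t))$, this fixed point
  satisfies~\eqref{eq:bal} and~\eqref{eq:free}. The right hand sides
  in~\eqref{eq:curves} are Lipschitz continuous in $t$, so the two
  curves are $\CC{1,1}$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:main}.} We treat existence
first, then uniqueness, and then build the data in
item~(\ref{it:non}).

\paragraph{Approximate Solutions.} Fix $h>0$ and set
$\rho^h(0) = \rho_o$. Given $\rho^h(nh)$, let
$\xi_n = \Xi(\rho^h(nh))$. On $[nh,(n+1)h]$, let $\rl$
solve~\eqref{eq:L} with datum $\rho^h(nh) \, \chi_{x<\xi_n}$, and let
$\rr$ solve~\eqref{eq:R} with datum $\rho^h(nh) \, \chi_{x>\xi_n}$.
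The functions $\chi_{x<\xi_n}$ and $\chi_{x>\xi_n}$ are stationary
entropy solutions to~\eqref{eq:L} and~\eqref{eq:R}. By comparison,
$\rl$ and $\rr$ remain supported on their own sides of $\xi_n$. Set
$\rho^h = \rl + \rr$, and $\xi^h = \xi_n$ on $\left[nh,(n+1)h\right[$.
Then $0 \leq \rho^h \leq \|\rho_o\|_{\LL\infty}$, the support of
$\rho^h$ grows with speed at most $\Lambda$, and
\begin{align*}
  |\rho^h - k| & = |\rl - k| + |\rr - k| - k \,,
  \\
  \sgn(x-\xi_n) \, \Phi(\rho^h,k) & = \Phi(\rr,k) - \Phi(\rl,k) + \sgn(x-\xi_n) \, f(k) \,.
\end{align*}
Adding the Kruzhkov inequalities for $\rl$ and $\rr$ shows that
$(\rho^h,\xi^h)$ satisfies~\eqref{eq:ent}.

\paragraph{Variation of the Turning Curve.} Let $A_n$ be the common
value of the two costs at time $nh$, and let
$C_o = 2 \max_{[0,R]} |q|$. Since $c$ is a convex entropy, at time
$(n+1)h$ we have
\begin{displaymath}
  \int_{-1}^{\xi_n} c(\rho^h) \dd x = A_n + C_o h - d_n^- \,,
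  \qquad
  \int_{\xi_n}^{1} c(\rho^h) \dd x = A_n + C_o h - d_n^+ \,,
  \qquad
  \mbox{with } d_n^\pm \geq 0 \,.
\end{displaymath}
The sum of these two integrals is $2A_{n+1}$. Their difference
controls $|\xi_{n+1} - \xi_n|$ through~\eqref{eq:Xi}. Therefore
\begin{displaymath}
  |\xi_{n+1} - \xi_n| \leq \tfrac12 \, (d_n^- + d_n^+) = A_n - A_{n+1} + C_o h \,.
\end{displaymath}
Summing over $n$, we obtain $\tv(\xi^h;[0,t]) \leq c(R) + C_o t$.

\paragraph{Passage to the Limit.} The counts $U^h$ are uniformly
Lipschitz continuous. Along a sequence $h \to 0$ they converge locally
uniformly to some $U$, so that $\rho^h(t)$ converges weakly to
$\rho(t) = \partial_x U(t)$ for every $t$. By Helly's theorem we may
also assume that $\xi^h(t) \to \xi(t)$ and
$\tv(\xi^h;[0,t]) \to V(t)$ for every $t$.

Let $t>0$ be a point of continuity of the monotone function $V$. Given
$\eps>0$, there is $\delta \in \left]0,\eps\right[$ such that
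$|\xi^h - \xi(t)| < \eps$ on $[t-\delta,t]$ for small $h$. On each of
the two half lines where $|x - \xi(t)| > \eps + \Lambda\delta$, the
function $\rho^h(t)$ coincides with the value at time $\delta$ of an
entropy solution to~\eqref{eq:L} or~\eqref{eq:R}. By Oleinik's
estimate, its total variation there is bounded uniformly in $h$. Since
$\eps$ is arbitrary, $\rho^h(t) \to \rho(t)$ in $\LL1$, and so
$\xi(t) = \Xi(\rho(t))$. This holds for all but countably many $t$. By
dominated convergence, $(\rho,\xi)$ satisfies~\eqref{eq:ent}.

It remains to prove continuity in time. Fix $t_o \geq 0$. The curve
$\xi$ has bounded variation, so for every $\eps>0$ it stays within
$\eps$ of $\xi(t_o+)$ on some interval
$\left]t_o,t_o+\delta\right[$, with $\delta<\eps$. On this interval
and for $|x - \xi(t_o+)| > \eps + \Lambda\delta$, the count $U$ is
given by~\eqref{eq:LHL} or~\eqref{eq:LHR} with starting time
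$t_o$. There, $\rho$ thus coincides with an entropy solution with
datum $\rho(t_o)$, which is continuous in $\LL1$. Hence $\rho$ is
right continuous in $\LL1$ at $t_o$. If $t_o>0$, the same argument on
$[t_o-\delta,t_o]$, with $\xi(t_o-)$, gives left
continuity. Redefining $\xi(t) = \Xi(\rho(t))$ at countably many times
proves~(\ref{it:ex}).

\paragraph{Affine Costs.} Let $c(\rho) = 1 + \alpha\rho$. If
$\alpha = 0$, then $\xi \equiv 0$ and Lemma~\ref{lem:comp}(ii)
applies. Let $\alpha > 0$. For any solution,
\begin{displaymath}
  \II(x,\rho(t)) = 2x + \alpha \bigl( 2U(t,x) - U(t,1) - U(t,-1) \bigr) \,.
\end{displaymath}
This is Lipschitz continuous in $t$, and by~\eqref{eq:Xi} so is $\xi$.
Given two solutions, we check the assumption of
Lemma~\ref{lem:comp}(i). Let $x$ be a point of maximum of $W(t)$, and
suppose that $\xi_2(t) \leq x \leq \xi_1(t)$. Then
$\II(x,\rho_1(t)) \leq 0 \leq \II(x,\rho_2(t))$, whence
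\begin{displaymath}
  2 \, W(t,x) \leq W(t,1) + W(t,-1) \,.
\end{displaymath}
So the maximum is attained also at the point $1 > \xi_1(t)$. Therefore
$\max_x W(t,x)$ is non increasing. Exchanging the two solutions
proves~(\ref{it:un}).

\paragraph{Choice of the States.} From now on $c(\rho) \to +\infty$ as
$\rho \to 1$. By~\eqref{eq:dD}, as $\ell \to 1$ we have
$\partial_2 D(\ell,m) \to +\infty$, locally uniformly in
$m \in \left[0,1\right[$. Consequently $D(\ell,m) \to -\infty$ and
$\kappa(\ell,r,b) \to +\infty$, for fixed $m$, $r$ and $b$.

Fix $0 < r_* < b_* < a_1 < 1$. Choose
$\ell_* > \max\{a_1,\bar\rho\}$ so close to $1$ that
\begin{displaymath}
  \kappa(\ell_*,r_*,b_*) > 1 \,,
  \qquad
  H(r_*,b_*) + H(b_*,a_1) < D(\ell_*,a_1) - D(\ell_*,r_*) \,.
\end{displaymath}
Since $H(b_*,a) \to +\infty$ as $a \downarrow b_*$, there is
$a_* \in \left]b_*,a_1\right[$ such that
\begin{equation}
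  \label{eq:a}
  H(r_*,b_*) + H(b_*,a_*) = D(\ell_*,a_*) - D(\ell_*,r_*) \,.
\end{equation}
Set $v_* = v(a_*)$ and define $\omega$ by
\begin{equation}
  \label{eq:omega}
  2\omega = H(b_*,a_*) + D(a_*,0) \,.
\end{equation}
A direct computation gives $H(0,a_*) + D(a_*,0) = 2v_*$, so that
$\omega > v_*$ by~\eqref{eq:dH}. Finally, choose
$\ell'_* \in \left]\ell_*,1\right[$ such that
\begin{equation}
  \label{eq:lp}
  D(\ell_*,a_*) - D(\ell'_*,a_*) = 2\omega \,,
\end{equation}
and let $R \in \left]\ell'_*,1\right[$. Write
$\sigma_* = \sigma(\ell_*,a_*)$ and $s_* = s(b_*,a_*)$. By
\textbf{(f)},
\begin{equation}
  \label{eq:order}
  -s_* < -v_* < \sigma_* \,,
  \qquad
  f'(a_*) < v_* < f'(0) \,.
\end{equation}

\paragraph{A Reference Datum.} The changes of variables
$(t,x) \to (\lambda t, \lambda x + x_o)$, with $\lambda>0$, preserve
the form of~\eqref{eq:1}. We may therefore replace $\Omega$ by an
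interval $\left]-L,L'\right[$ of our choice. For a small $d>0$, define
\begin{displaymath}
  t_1 = \frac{\omega}{\omega - v_*} > 1 \,,
  \quad
  t_2 = t_1 + \frac{d}{s_* + \sigma_*} \,,
  \quad
  t_4 = t_1 + \frac{d}{v_* + \sigma_*} \,,
  \quad
  \zeta_*(t) = -v_* t_1 - d + \sigma_* (t - t_1) \,.
\end{displaymath}
By~\eqref{eq:order}, $t_1 < t_2 < t_4$, and $\zeta_*(t) < -v_* t$ for
$t < t_4$. Fix $d$ so small that
\begin{equation}
  \label{eq:d}
  f'(0) \, (t_4 - t_1) < v_* t_1 \,,
\end{equation}
and fix $t_3 \in \left]t_2,t_4\right[$. For a large $z$, consider the
two \emph{ramps}
\begin{displaymath}
  J = \bigl[ \zeta_*(1) + f'(\ell_*), \, \zeta_*(1) + f'(a_*) \bigr] \subset \left]-\infty,0\right[ \,,
  \qquad
  J' = \bigl[ z - f'(a_*), \, z - f'(\ell'_*) \bigr] \subset \left]0,+\infty\right[ \,.
\end{displaymath}
Let $\rho_*$ be the Lipschitz function on $[-L,L']$ that equals
$\ell_*$ to the left of $J$, equals $a_*$ between the ramps, equals
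$\ell'_*$ to the right of $J'$, and satisfies
\begin{displaymath}
  x - f'(\rho_*(x)) = \zeta_*(1) \quad \mbox{on } J \,,
  \qquad
  x + f'(\rho_*(x)) = z \quad \mbox{on } J' \,.
\end{displaymath}
Let $\rl_*$ solve~\eqref{eq:L} with datum
$\rho_* \, \chi_{]-L,0[}$, and let $\rr_*$ solve~\eqref{eq:R} with
datum $\rho_* \, \chi_{]0,L'[}$. They contain the following waves.
\begin{itemize}
\item Two shocks between $a_*$ and $0$, which we call \emph{tails},
  run along $x = \pm v_* t$. There is vacuum between them.
\item Each ramp generates a compression wave that focuses at $t=1$.
  For $t>1$ these become a shock from $\ell_*$ to $a_*$ along
  $\zeta_*$, and a shock from $a_*$ to $\ell'_*$ starting at $(1,z)$.
\item A centred rarefaction issues from each exit. Since
  $\ell_*, \ell'_* > \bar\rho$, the density at both exits is
  $\bar\rho$, and the last two terms in~\eqref{eq:dI} cancel.
\end{itemize}
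Choose $z$, and then $L$ and $L'$, so large that none of these waves
meet for $0 < t \leq t_3$. Increasing $L$ or $L'$ further, we also
arrange that $\Xi(\rho_*) = 0$. By~\eqref{eq:dI} and~\eqref{eq:lp},
the point $\xi_*(t) = \Xi(\rl_*(t) + \rr_*(t))$ is
\begin{equation}
  \label{eq:xistar}
  \xi_*(t) = 0 \quad \mbox{for } t \in [0,1] \,,
  \qquad
  \xi_*(t) = -\omega \, (t-1) \quad \mbox{for } t \in [1,t_1] \,.
\end{equation}
It moves in the vacuum and reaches the left tail at time $t_1$.

\paragraph{The Open Set of Data.} Let $K-1$ be the Lipschitz constant
of $\rho_*$. For a small $\eps>0$, let $\mathcal{V}$ be the set of all
$\rho_o \in \CC1([-L,L'];\R)$ such that $|\rho_o - \rho_*| < \eps$ and
$|\rho_o'| < K$ everywhere, and $|\rho_o'| < \eps$ at all points whose
distance from $J \cup J'$ is at least $\eps$. This set is open and
contains mollifications of $\rho_*$. Fix $\rho_o \in \mathcal{V}$. All
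the bounds $\OO(\eps)$ below are uniform on $\mathcal{V}$.

We have $\xi_o = \Xi(\rho_o) = \OO(\eps)$. Let $\rl$ and $\rr$
solve~\eqref{eq:L} and~\eqref{eq:R} with data
$\rho_o \, \chi_{]-L,\xi_o[}$ and $\rho_o \, \chi_{]\xi_o,L'[}$. They
have bounded total variation, hence they are Lipschitz continuous in
time with values in $\LL1$. Their $\LL1$ distance from $\rl_*$ and
$\rr_*$ is $\OO(\eps)$.

Fix $\delta>0$ with $1 + \delta < t_1 - \delta$. We describe $\rl$ for
$t \in [1+\delta,t_3]$. At these times, every minimising point
in~\eqref{eq:LHL} for $\rl_*$, with starting time $0$, lies outside
the compact set $J \cup \{0\}$. The initial counts of $\rl$ and
$\rl_*$ are uniformly $\OO(\eps)$--close. By compactness, for small
$\eps$ the minimising points for $\rl$ stay at a fixed positive
distance from $J \cup \{0\}$. The count of $\rl$ is thus the minimum
of three branches, coming from the three remaining pieces of the
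datum. On each piece the slope of the datum is smaller than $\eps$,
apart from the upward jump at $-L$, so the characteristics of one
branch do not cross. Near the two reference shocks the branches are
$\CC1$, with distinct slopes $\ell_* + \OO(\eps)$, $a_* + \OO(\eps)$
and $0$. By the implicit function theorem, they meet along two $\CC1$
curves.

Hence $\rl$ consists, from left to right, of vacuum, the rarefaction
at the exit, a state $\ell(t,x)$, a shock $\zeta_1$, a state $a(t,x)$,
the tail, and vacuum. The functions $\ell - \ell_*$ and $a - a_*$ are
$\OO(\eps)$ in $\mathbf{W}^{1,\infty}$, and the two shock curves are
$\OO(\eps)$--close to the reference ones in $\CC1$. The mirror
description holds for $\rr$. Let $\Psi(t)$ be the sum of $D$ over the
two shocks of $\rr$. Then
\begin{equation}
  \label{eq:Psi}
  \Psi = D(a_*,0) + D(\ell'_*,a_*) + \OO(\eps)
  \qquad \mbox{in } \mathbf{W}^{1,\infty}([1+\delta,t_3];\R) \,.
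\end{equation}
The same argument on the minimising points shows that, for every
$t_0>0$, the edges of the vacuum between $\rl$ and $\rr$ converge to
$\pm v_* t$ as $\eps \to 0$, uniformly on $[t_0,t_3]$. The density at
both exits is still $\bar\rho$.

We now construct solutions with datum $\rho_o$, in three stages.

\paragraph{First Stage: the Turning Point Moves in the Vacuum.} Set
$\rho = \rl + \rr$ and $\xi(t) = \Xi(\rho(t))$. The curve $\xi$ is
Lipschitz continuous. By Lemma~\ref{lem:pw}, $\rho$
solves~\eqref{eq:1} as long as $\xi$ stays between the tails.

Since $|\rho_o'| < K$, there is $t_0 > 0$, independent of $\eps$, such
that the tails are the only shocks for $t \leq t_0$. For these times
both tails separate $0$ from a state $a_* + \OO(\eps)$.
By~\eqref{eq:dI}, $\II(\xi_o,\rho(t)) = \OO(\eps) \, t$, so that
$|\xi(t) - \xi_o| = \OO(\eps) \, t$ and $\xi$ lies between the
tails. On $[t_0,t_1-\delta]$ the same is true because
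$\xi = \xi_* + \OO(\eps)$, see~\eqref{eq:xistar}. After the time
$1+\delta$, formulas~\eqref{eq:dI} and~\eqref{eq:lp} give
$\dot\xi = -\omega + \OO(\eps)$ while $\xi$ is in the vacuum. Since
$\omega > v_*$, the curve $\xi$ first reaches the left tail at a time
$\hat t_1 = t_1 + \OO(\eps)$.

\paragraph{Second Stage: the Turning Point Crosses the Crowd.} For
$t \geq \hat t_1$, continue $\xi$ and define its right trace $\beta$
by
\begin{equation}
  \label{eq:second}
  \dot\xi = -s\bigl( \beta(t), a(t,\xi) \bigr) \,,
  \qquad
  H\bigl( \beta(t), a(t,\xi) \bigr)
  = D\bigl( \ell(t,\zeta_1), a(t,\zeta_1) \bigr) - \Psi(t) \,.
\end{equation}
By~\eqref{eq:omega}, \eqref{eq:lp} and~\eqref{eq:Psi}, the right hand
side of the second equation is $H(b_*,a_*) + \OO(\eps)$ in
$\mathbf{W}^{1,\infty}$. By~\eqref{eq:dH}, this equation determines
$\beta$, near $b_*$, as a Lipschitz function of $t$ and $\xi$. The
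first equation then determines $\xi$, and
\begin{displaymath}
  \beta = b_* + \OO(\eps) \quad \mbox{in } \mathbf{W}^{1,\infty} \,,
  \qquad
  \dot\xi = -s_* + \OO(\eps) \,.
\end{displaymath}
By~\eqref{eq:order}, $\xi$ moves away from the tail into the region of
the state $a$, and it meets $\zeta_1$ at a time
$\hat t_2 = t_2 + \OO(\eps)$.

For $t \in [\hat t_1,\hat t_2]$, keep $\rho = \rl$ to the left of
$\xi$. To the right of $\xi$, consider the characteristics
\begin{displaymath}
  x = \xi(\tau) + f'(\beta(\tau)) \, (t-\tau) \,,
  \qquad \hat t_1 \leq \tau \leq t \,.
\end{displaymath}
The derivative of this expression in $\tau$ is
$-s_* - f'(b_*) + \OO(\eps)$, which is negative
by~\eqref{eq:speeds}. So they carry a Lipschitz solution
$b(t,x) = b_* + \OO(\eps)$ to~\eqref{eq:R}, with trace $\beta$. Next
to it, place the rarefaction from $\beta(\hat t_1)$ to $0$ centred at
$(\hat t_1,\xi(\hat t_1))$. By~\eqref{eq:d}, this rarefaction does not
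reach the right tail before the time $t_3$. Beyond it, keep
$\rho = \rr$.

The first equation in~\eqref{eq:second} is~\eqref{eq:RH}. The second
says that the right hand side of~\eqref{eq:dI} vanishes. Hence $\rho$
solves~\eqref{eq:1} up to the time $\hat t_2$.

\paragraph{Third Stage: the Turning Point Rebounds.} Move the origin
to $(\hat t_2,\xi(\hat t_2))$. At this time the density has the traces
$\ell_o = \ell_* + \OO(\eps)$ on the left of the turning point and
$b_o = b_* + \OO(\eps)$ on its right. Extend the profile on the left
by the constant $\ell_o$ and let it evolve by~\eqref{eq:L}. Extend the
profile on the right by the constant $b_o$ and let it evolve
by~\eqref{eq:R}. For a short time, this gives solutions that are
Lipschitz continuous near the origin, which we still call $\ell$ and
$b$. The only shocks in them are the two shocks of $\rr$. Since
Lemma~\ref{lem:key} uses $\ell$ and $b$ only near the origin, they may
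be regarded there as globally Lipschitz continuous.

By~\eqref{eq:a}, \eqref{eq:omega} and~\eqref{eq:lp},
\begin{displaymath}
  H(r_*,b_*) + D(\ell_*,r_*) = D(\ell_*,a_*) - H(b_*,a_*) = D(a_*,0) + D(\ell'_*,a_*) \,.
\end{displaymath}
By~\eqref{eq:dD} and~\eqref{eq:dH}, the map
$r \to H(r,b) + D(\ell,r)$ has a positive derivative. In view
of~\eqref{eq:Psi}, there is $r_o = r_* + \OO(\eps)$ such that
$H(r_o,b_o) + D(\ell_o,r_o) = \Psi(0)$. For small $\eps$ we also have
$\kappa(\ell_o,r_o,b_o) > 1$, so that~\eqref{eq:hyp} holds.

Fix a small $T$. For each function $g$ as in Lemma~\ref{lem:key}, set
\begin{equation}
  \label{eq:glue}
  \rho(t,x) =
  \begin{cases}
    \ell(t,x) & x < \zeta(t) \,, \\
    m(t,x) & \zeta(t) < x < \xi(t) \,, \\
    b(t,x) & x > \xi(t) \,.
  \end{cases}
\end{equation}
Since $m < \ell$ along $\zeta$, by~\eqref{eq:curves} the curve $\zeta$
is an admissible shock of~\eqref{eq:L}, and~\eqref{eq:RH} holds along
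$\xi$. By~\eqref{eq:bal}, the right hand side of~\eqref{eq:dI}
vanishes. Thus $\xi(t) = \Xi(\rho(t))$, and by Lemma~\ref{lem:pw} the
function~\eqref{eq:glue} continues the solution for a further time
$T$. In all three stages the total variation is bounded and the
turning curve is Lipschitz continuous.

By~\eqref{eq:free}, different functions $g$ give different traces
along the turning curve, and hence different solutions. Each of them
extends to $\R_+$ by item~(\ref{it:ex}). This proves~(\ref{it:non}).
\hfill$\square$

\section{Proofs Related to Section~\ref{sec:EX}}
\label{sec:Crowd}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:three}}]
  For~\eqref{eq:classic} we have $\bar\rho = 1/2$,
  $\sigma(\ell,m) = \ell + m - 1$ and
  $q(\rho) = -2\ln(1-\rho) - 1/(1-\rho)$. Take $\ell_o = 0.99$,
  $r_o = 0.1$ and $b_o = 0.5$. Then $s(r_o,b_o) = 0.85$ and,
  by~\eqref{eq:dD}, \eqref{eq:dH} and~\eqref{eq:kappa},
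  \begin{displaymath}
    \gamma = \frac{89}{165} \,,
    \qquad
    \partial_2 D(\ell_o,r_o) = \frac{7921}{81} \,,
    \qquad
    \partial_1 H(r_o,b_o) = \frac{33}{20} \cdot \frac{730}{81} \,,
    \qquad
    \kappa > 3.5 \,.
  \end{displaymath}
  The number $\Psi = H(r_o,b_o) + D(\ell_o,r_o)$ lies in
  $\left]-79,-78\right[$, while $D(\ell_o,b_o) > -43$. Since
  $D(\ell,b_o) \to -\infty$ as $\ell \to 1$, there is
  $\ell' \in \left]\ell_o,1\right[$ with $D(\ell',b_o) = \Psi$. The
  choice $x_1 = (c(\ell') - 100)/(c(\ell') - 2)$ gives
  $\Xi(\rho_o) = 0$.

  Away from the origin and for small times, the datum generates a
  rarefaction at each exit, with density $1/2$ at $x = \pm 1$, and a
  shock from $b_o$ to $\ell'$ issuing from $x_1$. Apply
  Lemma~\ref{lem:key} with the constant functions $\ell_o$, $b_o$ and
  $\Psi$, and define $\rho$ near the origin by~\eqref{eq:glue}. By
  Lemma~\ref{lem:pw}, each $g$ gives a solution to~\eqref{eq:1} on
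  $[0,T]$. These solutions are distinct by~\eqref{eq:free}, and they
  extend to $\R_+$ by Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:avg}}]
  Here $C$ denotes constants that depend only on $f$, $c$, $R$ and
  $\eta$. By $\boldsymbol{(\eta)}$, the denominator in
  $\rho *_\Omega \eta$ has a positive lower bound on
  $\overline\Omega$, and $\rho *_\Omega \eta$ takes values in
  $[0,R]$. Since $1 \leq c \leq c(R)$, the point $\Xi_\eta(\rho)$ lies
  in a fixed compact subset of $\Omega$. Let
  $\rho_1, \rho_2 \in \DD$, and let $W$ be the difference of their
  counts. An integration by parts and~\eqref{eq:Xi} give
  \begin{equation}
    \label{eq:Xieta}
    |\Xi_\eta(\rho_1) - \Xi_\eta(\rho_2)|
    \leq C \left( |W(-1)| + |W(1)| + \|W\|_{\LL1(\Omega)} \right) .
  \end{equation}
  Counts are uniformly Lipschitz continuous in time, so every turning
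  curve is Lipschitz continuous with constant $C$. For the same
  reason, the scheme in the proof of Theorem~\ref{thm:main}, with
  $\Xi_\eta$ in place of $\Xi$, satisfies
  $|\xi_{n+1} - \xi_n| \leq Ch$. The passage to the limit is
  unchanged, and a solution exists.

  Consider two solutions on $[t_o,t_o+h]$, and set
  \begin{displaymath}
    e = \|W(t_o)\|_{\LL\infty} \,,
    \qquad
    \delta = \max_{[t_o,t_o+h]} |\xi_1 - \xi_2| \,.
  \end{displaymath}
  By Lemma~\ref{lem:comp}(ii), $|W| \leq e + \delta$ on this time
  interval. By~\eqref{eq:Xieta}, both turning curves stay within
  $C(e+h)$ of $\xi_1(t_o)$. So there is an interval $Z$ centred at
  $\xi_1(t_o)$, of length at most $C(e+h)$, outside which both counts
  are given by the same formula, \eqref{eq:LHL} or~\eqref{eq:LHR},
  with starting time $t_o$. Hence $|W| \leq e$ outside $Z$.

  Choose $h$ small, depending only on the constants above, and suppose
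  that $e \leq h$. Then $Z$ is contained in $\Omega$,
  and~\eqref{eq:Xieta} yields
  \begin{displaymath}
    \delta \leq C \, \bigl( e + |Z| \, \delta \bigr) \leq C \, e + \tfrac12 \, \delta \,.
  \end{displaymath}
  If instead $e > h$, then $\delta \leq 2 \leq 2e/h$. In both cases
  $\|W(t)\|_{\LL\infty} \leq C e$ on $[t_o,t_o+h]$. Iterating over
  intervals of length $h$ gives the stability estimate, and with it
  uniqueness.
\end{proof}

\end{document}
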